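\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\allowdisplaybreaks[4]

\begin{document}

\title{On the stability of the Einstein static universe against all linear perturbations in massive bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Einstein static universes of Hassan-Rosen bigravity are linearly stable and free of ghosts, for arbitrary couplings and an arbitrary barotropic fluid. Earlier studies treated homogeneous perturbations only. We reduce the quadratic action in closed form for every scalar, vector and tensor harmonic, and obtain a necessary and sufficient criterion consisting of finitely many explicit inequalities. A fluid obeying the null energy condition strictly supports a stable static universe for some couplings if and only if its sound speed satisfies $c_s^2>1/5$. The universe must be closed, and the stable couplings form an open set. Dust and the minimal model are excluded, while radiation is allowed, as an exact example shows. Away from resonances, the stable solutions also withstand nonlinear diagonal Bianchi IX perturbations for times longer than any inverse power of their amplitude.
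\end{abstract}

\maketitle

\section{Introduction}

The standard expanding solutions of general relativity (GR) begin at a singularity. In the emergent universe scenario \cite{EM} this beginning is replaced by an Einstein static state, which must then be able to survive small disturbances. In GR it cannot. The inhomogeneous modes of a fluid-filled static universe oscillate when $c_s^2>1/5$ \cite{GRstab}, but for such a fluid the radius itself is unstable \cite{Edd}, and the instability persists in Bianchi IX models \cite{BY}.

Many attempts have been made to remove this instability. Homogeneous perturbations alone do not settle the matter: in generic $f(R)$ models, for instance, either the homogeneous or the inhomogeneous modes grow \cite{SB}. Stable examples in GR have been built with a ghost scalar \cite{BT} or with a solid of negative pressure \cite{SHU}. In the massive gravity of de Rham, Gabadadze and Tolley \cite{dRGT}, static solutions were studied at background level in \cite{PRV,ZWY}. With a degenerate reference metric, Li {\it et al.} found flat static solutions that are stable against homogeneous and inhomogeneous scalar perturbations \cite{Li}.

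Massive bigravity \cite{HR} makes the reference metric dynamical. Mousavi and Darabi studied its Einstein static solutions and their homogeneous stability in the minimal model \cite{MD}, and later treated general couplings by an effective potential for the scale factor \cite{MD2}. The question of ghosts and gradient instabilities was left open in \cite{MD}. The known perturbation theory of bigravity does not answer it. K\"onnig's analysis \cite{Kon} concerns short wavelengths in flat universes. De Felice {\it et al.} \cite{DF} include spatial curvature, and our tensor and vector sectors are essentially static cases of theirs. Their scalar variables, however, contain inverse powers of the Hubble rate and are singular on a static background. We shall see that the decisive mode is a scalar whose wavelength is comparable to the size of the universe.

In this paper we solve the linear problem for all couplings. We call a static solution {\it stable} if
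\begin{itemize}
\item[(i)] its homogeneous isotropic mode has positive squared frequency, and
\item[(ii)] in every other harmonic, after gauge and auxiliary variables are removed, the kinetic energy is positive and all propagating modes have positive squared frequency.
\end{itemize}
The only nonpropagating modes are the steady vortical flows that every perfect fluid has. Theorem 1 gives a necessary and sufficient condition for stability. Theorem 2 shows that the condition can be met exactly when $c_s^2>1/5$. Thus bigravity can remove the homogeneous instability of GR without raising the threshold on the sound speed. Theorem 3 is a nonlinear result for anisotropic perturbations. We also find that the stable solutions reported in \cite{MD} do not satisfy the full background equations, and that the minimal model has no stable static solution.

Section II contains the cosmological equations. In Section III we find the static solutions and study their homogeneous stability. Section IV treats all the other harmonics and proves Theorems 1 and 2. Section V gives an explicit model and the nonlinear result, and Section VI concludes.

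\section{Cosmological equations}

We use the action \cite{HR}
\be\label{action}
S=\frac{M_g^2}{2}\int d^4x\sqrt{-g}\,R+\frac{M_f^2}{2}\int d^4x\sqrt{-f}\,\tilde R
-m^2M_g^2\int d^4x\sqrt{-g}\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)+S_m ,
\ee
with $M_*=M_f/M_g$. The $e_n$ are the elementary symmetric polynomials, and the square root is the principal one. Matter is a barotropic perfect fluid coupled to $g_{\mu\nu}$. Its energy density $\rho(n)$ is a smooth function of the number density $n$, its pressure is $P=n\rho'-\rho$, and $c_s^2=dP/d\rho$. For $P=\omega\rho$ one has $c_s^2=\omega$.

Let $q_{ij}$ be the three-metric of constant curvature $\kappa=0,\pm1$, with $\kappa=1$ the unit three-sphere. We take
\be
ds_g^2=-dt^2+a^2q_{ij}dx^idx^j,\qquad ds_f^2=-c^2dt^2+b^2q_{ij}dx^idx^j ,
\ee
with $a,b,c>0$, and put $\gamma=b/a$, $H=\dot a/a$ and $H_f=\dot b/(bc)$. Define
\begin{align}
J(\gamma)&=\beta_1+2\beta_2\gamma+\beta_3\gamma^2,\qquad
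F(\gamma)=\frac{m^2}{3M_*^2}\Big(\frac{\beta_1}{\gamma}+3\beta_2+3\beta_3\gamma+\beta_4\gamma^2\Big),\nonumber\\
G(\gamma)&=3F(\gamma)-m^2\big(\beta_0+3\beta_1\gamma+3\beta_2\gamma^2+\beta_3\gamma^3\big).
\end{align}
These functions obey
\be\label{ident}
\gamma F'=2F-\frac{m^2J}{M_*^2\gamma},\qquad G'=3(F'-m^2J).
\ee
The field equations are (see Eqs.~(13)--(16) of \cite{DF})
\begin{align}
3\Big(H^2+\frac{\kappa}{a^2}\Big)&=\frac{\rho}{M_g^2}+m^2\big(\beta_0+3\beta_1\gamma+3\beta_2\gamma^2+\beta_3\gamma^3\big),&
H_f^2+\frac{\kappa}{b^2}&=\frac{F}{\gamma^2},\label{fried}\\
2\Big(\dot H-\frac{\kappa}{a^2}\Big)&=m^2J\,(c-\gamma)-\frac{\rho+P}{M_g^2},&
2\Big(\frac{\dot H_f}{c}-\frac{\kappa}{b^2}\Big)&=-\frac{m^2J\,(c-\gamma)}{M_*^2\gamma^3c},\label{accel}
\end{align}
together with $n=n_0/a^3$ and the Bianchi constraint $J(\dot b-c\dot a)=0$. When $J\ne0$, Eqs.~(\ref{fried}) become
\be\label{red1}
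\dot a^2+\kappa=a^2F(\gamma),\qquad \rho=M_g^2G(\gamma),
\ee
and Eqs.~(\ref{accel}), with the help of (\ref{ident}), become
\be\label{red2}
\frac{\ddot a}{a}=F+\frac12(c-\gamma)F',\qquad (c-\gamma)\,G'=-\frac{3(\rho+P)}{M_g^2}.
\ee

\section{The Einstein static solutions and their homogeneous stability}

A bar denotes the value on a static solution, and from now on $c_s^2$ is evaluated there. We assume $\bar\rho+\bar P\ne0$, so that the fluid is not a cosmological constant. We describe the solution by the dimensionless numbers
\be\label{param}
s=\frac{\bar c}{\bar\gamma},\qquad z=M_*^2\bar\gamma\bar c,\qquad
\mu=m^2\bar a^2\bar\gamma J(\bar\gamma),\qquad
\Gamma=\mu+\frac{s-1}{2}\,m^2\bar a^2\bar\gamma^2J'(\bar\gamma).
\ee
Here $s>0$ is the speed of light of $f_{\mu\nu}$ relative to that of $g_{\mu\nu}$, and $z>0$ is the relative weight of the $f$ sector. The number $\Gamma$ will be the coefficient of the tensor mass term. For a static solution, Eqs.~(\ref{accel}) give
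\be\label{static}
\mu(s-1)=2\kappa z,\qquad W\equiv\frac{\bar a^2(\bar\rho+\bar P)}{M_g^2}=2\kappa(1+z).
\ee
Hence $\kappa\neq0$, $\mu\ne0$ and $s\ne1$. We now choose units with $\bar a=1$ and absorb $M_g^2$ into $\rho$ and $P$. In terms of $\hat\beta_n=m^2\beta_n\bar\gamma^n$, Eqs.~(\ref{param}) and (\ref{fried}) read
\begin{align}
\hat\beta_1+2\hat\beta_2+\hat\beta_3&=\mu,& \hat\beta_2+\hat\beta_3&=\frac{\Gamma-\mu}{s-1},\nonumber\\
\hat\beta_0+3\hat\beta_1+3\hat\beta_2+\hat\beta_3&=3\kappa-\bar\rho,&
\hat\beta_1+3\hat\beta_2+3\hat\beta_3+\hat\beta_4&=\frac{3\kappa z}{s}.\label{couplings}
\end{align}
This linear system can be solved for any right-hand sides, with $\hat\beta_1$ left free. So all values of $(s,z,\Gamma)$ with $s,z>0$ and $s\ne1$ occur for suitable couplings.

\medskip\noindent{\bf Case 1: $\kappa=-1$}\medskip

By (\ref{static}), an open static universe has $\bar\rho+\bar P<0$, whatever the couplings. We show in Section IV that it contains a ghost.

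The stable solutions reported in \cite{MD} have $\bar\rho>0$ and are either open with $\omega\ge-0.27$ or closed with $\omega<-3$. Both kinds violate (\ref{static}). There are two reasons for the difference. The $g$ acceleration equation used in \cite{MD} contains $2\beta_1(\gamma+c)$ where (\ref{fried}) and (\ref{accel}) give $\beta_1(2\gamma+c)$. Also, the two static $f$ equations are imposed there only in the combination that determines $\bar c$.

\medskip\noindent{\bf Case 2: $\kappa=1$}\medskip

Now $\bar\rho+\bar P>0$ and $F(\bar\gamma)=1$. From (\ref{ident}) and (\ref{static}),
\be\label{derivs}
\bar\gamma F'=-\frac{2}{s-1},\qquad \bar\gamma G'=-\frac{6(1+z)}{s-1},\qquad
\frac{\bar\gamma F''}{F'}=1+s(j-1),\qquad j\equiv\frac{\bar\gamma J'}{J},
\ee
all evaluated at $\bar\gamma$. Since $G'\ne0$, the relation $\rho(n_0/a^3)=G(\gamma)$ determines $\gamma$ as a smooth function of $a$ and $n_0$ near the static solution. By (\ref{red2}), $c-\gamma=d\gamma/d\ln a$. The system (\ref{red1}), (\ref{red2}) therefore reduces to the motion of a particle in a potential, as in \cite{ZWY,MD2}:
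\be\label{particle}
\dot a^2+U=0,\qquad \ddot a=-\tfrac12\,\partial_aU,\qquad U(a,n_0)=1-a^2F(\gamma).
\ee

To compute the frequency, put $Z(\gamma)=-m^2J/F'$. Equations (\ref{ident}) and (\ref{red2}) give $dF/d\ln a=-(\rho+P)/(1+Z)$. At the static point, (\ref{derivs}) gives $Z=z$ and $\gamma Z'=-z(s-1)(j-1)$. We also have $d\ln(\rho+P)/d\ln a=-3(1+c_s^2)$ and $d\ln\gamma/d\ln a=s-1$ there. Thus
\be
\frac{dF}{d\ln a}=-2,\qquad \frac{d^2F}{d(\ln a)^2}=6(1+c_s^2)-\frac{2z(s-1)^2(j-1)}{1+z},
\ee
and the squared frequency $\Omega_0^2=\frac12\partial_a^2U$ is
\be\label{Om0}
\Omega_0^2=\frac{z(s-1)^2(j-1)}{1+z}-1-3c_s^2
=\frac{\Gamma(s-1)^2-z(s^2-1)}{1+z}-1-3c_s^2 .
\ee
The second form uses $\Gamma=\mu[1+(s-1)j/2]$. The part $-1-3c_s^2$ is the instability of GR.

If $\Omega_0^2>0$, then $U$ has a nondegenerate minimum that depends smoothly on $n_0$. All nearby homogeneous isotropic solutions then stay nearby forever. If $\Omega_0^2<0$, the static solution is a saddle.

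Static solutions are the zeros of the map $(a,n_0)\mapsto(U,\partial_aU)$. Since $F'\neq0$ implies $\partial_{n_0}U\ne0$, this map has a nonzero Jacobian whenever $\Omega_0^2\ne0$. Such a solution therefore persists, and varies continuously, under small changes of the couplings.

\section{Stability against inhomogeneous perturbations}

\subsection{The quadratic action}

We keep $\kappa=\pm1$ for the moment. Let $(N,N^i,h_{ij})$ be the lapse, shift and spatial metric of $g_{\mu\nu}$, and let $(\tilde N,\tilde N^i,\tilde h_{ij})$ be those of $f_{\mu\nu}/\bar\gamma^2$. The Einstein-Hilbert term of the rescaled metric has weight $M_*^2\bar\gamma^2=z/s$, and the couplings become $\hat\beta_n$. In an orthonormal frame of $q_{ij}$ we write
\be
N=1+\delta N,\qquad \tilde N=s+\delta\tilde N,\qquad h=(1+u)^2,\qquad \tilde h=(1+\tilde u)^2,
\ee
where $u$ and $\tilde u$ are symmetric matrices with traces $\theta$ and $\tilde\theta$.

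We use spatial coordinates comoving with the fluid. No equation is lost, because the fluid equations follow from the two metric equations by general covariance. The fluid Lagrangian \cite{Brown} is then
\be\label{fluid}
-N\sqrt h\,\rho(n),\qquad n=\frac{\bar n}{\sqrt h}\sqrt{1-h_{ij}N^iN^j/N^2}.
\ee

Next we expand the interaction. For equal shifts its density is $\sqrt h\sum_{n=0}^3(N\hat\beta_n+\tilde N\hat\beta_{n+1})e_n(Y)$, where $Y=\sqrt{h^{-1}\tilde h}$. The matrix $Y$ is similar to $\sqrt{A^TA}$ with $A=(1+\tilde u)(1+u)^{-1}$. To second order, $\sqrt{A^TA}$ differs from $A$ by an antisymmetric second-order matrix, which does not contribute to $e_n$. Hence, to this order,
\be
\sqrt h\sum_n\tau^ne_n(Y)=\det[1+u+\tau(1+\tilde u)]
=(1+\tau)^2\big(\sqrt h+\tau\sqrt{\tilde h}\big)-\tau(1+\tau)\,e_2(\tilde u-u).
\ee
The interaction is even in the relative shift $v^i=N^i-\tilde N^i$, so its $v^2$ term can be computed on the background. There $v$ changes the sum of the two eigenvalues in the plane of $t$ and $v$ from $1+s$ to $\sqrt{(1+s)^2-v^2}$, and leaves their product fixed. This sum enters the interaction with coefficient $\mu$. Using (\ref{couplings}), the interaction density is
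\be\label{inter}
N(3\kappa-\bar\rho)\sqrt h+\tilde N\,\frac{3\kappa z}{s}\sqrt{\tilde h}
+\mu(N-\tilde N)\big(\sqrt{\tilde h}-\sqrt h\big)-\Gamma e_2(\tilde u-u)-\frac{\mu v^2}{2(1+s)},
\ee
in agreement with Eqs.~(45) and (46) of \cite{DF}.

We subtract (\ref{inter}) from the sum of (\ref{fluid}) and the two ADM Lagrangians. At $N=1$, $\tilde N=s$, Eq.~(\ref{static}) turns the terms without velocities or shifts into
\be
\sqrt h\,\big(\tfrac12R_h-\kappa\big)+z\sqrt{\tilde h}\,\big(\tfrac12R_{\tilde h}-\kappa\big)
-\sqrt h\,\big[\rho(\bar n/\sqrt h)+\bar P\big]+\Gamma e_2(\tilde u-u),
\ee
where $R_h$ is the scalar curvature of $h_{ij}$. The integral of each of the four terms is stationary at the background. Let ${\cal R}[u]$ be the quadratic part of $\int\sqrt h\,(\frac12R_h-\kappa)$. By stationarity it is invariant under $u_{ij}\to u_{ij}+D_{(i}\xi_{j)}$, where $D_i$ is the covariant derivative of $q_{ij}$. The complete quadratic Lagrangian is
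\begin{align}
L={}&{\cal R}[u]+z{\cal R}[\tilde u]+\int d^3x\sqrt q\,\Big[-e_2(K)-\frac{z}{s^2}e_2(\tilde K)+\frac W2N_iN^i+\frac{\mu v^2}{2(1+s)}\nonumber\\
&\hspace{4.6cm}-\frac W2c_s^2\theta^2+\Gamma e_2(\tilde u-u)-\delta N\,{\cal C}-\delta\tilde N\,\tilde{\cal C}\Big],\label{L2}
\end{align}
where $K_{ij}=\dot u_{ij}-D_{(i}N_{j)}$, $\tilde K_{ij}=\dot{\tilde u}_{ij}-D_{(i}\tilde N_{j)}$ and
\be\label{constr}
{\cal C}=-\tfrac12\delta R_h-W\theta+\mu(\tilde\theta-\theta),\qquad
\tilde{\cal C}=-\frac{z}{2s}\,\delta R_{\tilde h}-\mu(\tilde\theta-\theta).
\ee
Because the background is static, the lapse perturbations are Lagrange multipliers for constraints that contain no velocities. These constraints can be solved and substituted into $L$.

We expand in normalized harmonics, which decouple. On the sphere we write
\be
\lambda=\ell(\ell+2),\qquad \sigma=\lambda-3 .
\ee
The eigenvalues of $-D^2$ are $\lambda$ for scalars ($\ell\ge0$), $\lambda-1$ for transverse vectors ($\ell\ge1$), and $\lambda-2$ for transverse traceless tensors ($\ell\ge2$).

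\subsection{Vector and tensor modes}

For a transverse harmonic $Y_i$, put $u_{ij}=VD_{(i}Y_{j)}$ and $N_i=BY_i$, and likewise with tildes. Then $\int D_{(i}Y_{j)}D^{(i}Y^{j)}=\sigma/2$, where $\sigma$ is the eigenvalue of $-D^2-2\kappa$. This definition also covers $\kappa=-1$, where $\sigma$ is again unbounded above. Equation (\ref{L2}) gives
\be\label{LV}
L_V=\frac\sigma4(\dot V-B)^2+\frac{z\sigma}{4s^2}(\dot{\tilde V}-\tilde B)^2+\frac W2B^2+\frac{\mu}{2(1+s)}(B-\tilde B)^2-\frac{\Gamma\sigma}{4}(\tilde V-V)^2 .
\ee
After $B$ and $\tilde B$ are eliminated, the kinetic energy tends for large $\sigma$ to
\be
\frac W2\dot V^2+\frac{\mu}{2(1+s)}(\dot V-\dot{\tilde V})^2 .
\ee
There is thus a ghost unless $W>0$ and $\mu>0$. By (\ref{static}) these conditions are equivalent to
\be\label{noghost}
\kappa=1,\qquad s>1,
\ee
which we assume from now on.

Under (\ref{noghost}), the first four terms of (\ref{LV}) form a positive definite quadratic form in $(\dot V,\dot{\tilde V},B,\tilde B)$ for every $\ell\ge2$. The reduced kinetic energy is its minimum over $B$ and $\tilde B$, and is therefore positive. If $\Gamma>0$, the massive vector mode has positive squared frequency, and the conserved energy bounds $\dot V$, $\dot{\tilde V}$, $B$, $\tilde B$ and $\tilde V-V$. The remaining solution, $V=\tilde V$ linear in $t$, is a steady vortical flow seen in comoving coordinates. In the gauge $V=0$ its metric and velocity perturbations are constant. For $\ell=1$ we have $\sigma=0$, so $V$ and $\tilde V$ are absent and $B=\tilde B=0$.

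For a transverse traceless harmonic with amplitudes $u$ and $\tilde u$, the standard result ${\cal R}[u]=-\frac12\lambda u^2$ gives
\be\label{LT}
L_T=\frac12\dot u^2+\frac{z}{2s^2}\dot{\tilde u}^2-\frac\lambda2\big(u^2+z\tilde u^2\big)-\frac\Gamma2(\tilde u-u)^2 ,
\ee
which is the static case of Eq.~(56) of \cite{DF}. If $\Gamma>0$, both tensor modes have positive energy and positive squared frequency.

\subsection{Scalar modes}

For a scalar harmonic $Y_\ell$ with $\ell\ge2$, put
\be
u_{ij}=(\psi q_{ij}+ED_iD_j)Y_\ell,\qquad \tilde u_{ij}=(s\phi\, q_{ij}+\tilde ED_iD_j)Y_\ell,\qquad
N_i=BD_iY_\ell,\qquad \tilde N_i=\tilde BD_iY_\ell .
\ee
Then $\theta=3\psi-\lambda E$, $\tilde\theta=3s\phi-\lambda\tilde E$, $\delta R_h=4\sigma\psi$ and $\delta R_{\tilde h}=4\sigma s\phi$.

Since ${\cal R}$ does not depend on $E$, we evaluate it on $h_{ij}=e^{2\chi}q_{ij}$ with $\chi=\psi Y_\ell$. For this metric
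\be
\int\sqrt h\,\big(\tfrac12R_h-1\big)=\int\sqrt q\,\big[e^\chi(3+D_i\chi D^i\chi)-e^{3\chi}\big],
\ee
so ${\cal R}[u]=\sigma\psi^2$ and ${\cal R}[\tilde u]=\sigma s^2\phi^2$. From $\int D_iD_jY_\ell\,D^iD^jY_\ell=\lambda(\lambda-2)$ we also obtain, for any numbers $\alpha_1$ and $\alpha_2$,
\be\label{e2id}
\int d^3x\sqrt q\;e_2\big[(\alpha_1q_{ij}+\alpha_2D_iD_j)Y_\ell\big]=\lambda(\alpha_2-\alpha_1)^2-\sigma\alpha_1^2 .
\ee

Introduce variables $x$ and $\eta$ by
\be
\psi=x-z\eta,\qquad \phi=x+\eta .
\ee
With $\mu=2z/(s-1)$ and $W=2(1+z)$, the constraints (\ref{constr}) give $\theta=-\sigma x$ and $\tilde\theta-\theta=-\sigma(s-1)\phi$. Equivalently,
\be\label{XX}
X\equiv E-\psi=\frac{\sigma}{\lambda}z\eta,\qquad \tilde X\equiv\tilde E-s\phi=-\frac\sigma\lambda\eta .
\ee
By (\ref{e2id}), the first four terms under the integral in (\ref{L2}) add up to
\be\label{Tsc}
T=\sigma(\dot\psi^2+z\dot\phi^2)+\lambda\Big[-(B-\dot X)^2-\frac{z}{s^2}(\tilde B-\dot{\tilde X})^2+(1+z)B^2+\frac{z}{s^2-1}(B-\tilde B)^2\Big].
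\ee
The coefficient of $\tilde B^2$ is nonzero, so $\tilde B$ can be eliminated. This replaces the second and fourth terms in the bracket by $-z(B-\dot{\tilde X})^2$. The bracket becomes
\be
2B(\dot X+z\dot{\tilde X})-\dot X^2-z\dot{\tilde X}^2 .
\ee
Since $X+z\tilde X=0$ by (\ref{XX}), the variable $B$ drops out. This reflects the remaining gauge freedom: a change of time slicing shifts $(B,\tilde B)$ by an arbitrary multiple of $(1,s^2)$. Using $\dot\psi^2+z\dot\phi^2=(1+z)(\dot x^2+z\dot\eta^2)$, we find
\be
T=\sigma(1+z)\Big(\dot x^2+\frac{3z}{\lambda}\dot\eta^2\Big).
\ee
There is no scalar ghost at any $\ell\ge2$.

By (\ref{e2id}) and (\ref{XX}), the remaining terms of (\ref{L2}) equal $-\sigma\,{\cal U}_\lambda$, where
\be\label{Ul}
{\cal U}_\lambda=\sigma c_s^2\,\frac{(\psi+z\phi)^2}{1+z}-\psi^2-zs^2\phi^2
+\Gamma\Big[(s\phi-\psi)^2-\frac\sigma\lambda(\phi-\psi)^2\Big].
\ee
In terms of $x$ and $y=\sqrt{3z/\lambda}\;\eta$, the scalar Lagrangian is therefore
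\be\label{LS}
L_S=\sigma(1+z)\Big[\dot x^2+\dot y^2-(\Omega_0^2+c_s^2\lambda)\,x^2-2\zeta\sqrt\lambda\,xy-(m_\pi^2+c_\pi^2\lambda)\,y^2\Big].
\ee
Here $\Omega_0^2$ is the quantity (\ref{Om0}), and
\be\label{coef}
m_\pi^2=\frac{\Gamma(1+z)}{z},\qquad
c_\pi^2=\frac{\Gamma(s-1)(s+1+2z)-z(s^2+z)}{3z(1+z)},\qquad
\zeta=\frac{\Gamma(s-1)(s+z)-z(s^2-1)}{(1+z)\sqrt{3z}} .
\ee
The exact dispersion relation of the sound wave and the helicity-0 graviton is
\be\label{disp}
(\Omega^2-\Omega_0^2-c_s^2\lambda)(\Omega^2-m_\pi^2-c_\pi^2\lambda)=\zeta^2\lambda .
\ee
There are two independent checks. The constant in the $x^2$ term coincides with the frequency obtained in Section III from the Friedmann equations. Also, inserting (\ref{static}) and $d\ln\gamma/d\ln a=s-1$ into the short-wavelength formula, Eq.~(22) of \cite{Kon}, reproduces $c_\pi^2$.

It remains to treat the dipole. For $\ell=1$ we have $D_iD_jY_1=-q_{ij}Y_1$, so we may take $E=\tilde E=0$. Since $\sigma=0$, the constraints (\ref{constr}) give $\theta=\tilde\theta=0$, that is, $\psi=\phi=0$. The shift equations from (\ref{Tsc}) give $\tilde B=s^2B$, which a change of slicing removes. The equations of $\psi$ and $\phi$ then give $\delta N=\delta\tilde N=0$, because ${\cal C}$ and $\tilde{\cal C}$ are linearly independent. Thus the dipole is pure gauge.

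\subsection{The stability criterion}

\noindent{\bf Theorem 1.} {\it An Einstein static solution with $\bar\rho+\bar P\ne0$ is stable if and only if}
\be\label{crit}
\kappa=1,\qquad s>1,\qquad c_s^2>\frac15,\qquad \Omega_0^2>0,\qquad
(\Omega_0^2+8c_s^2)(m_\pi^2+8c_\pi^2)>8\zeta^2 .
\ee

\noindent{\it Proof.} Suppose the solution is stable. Then (\ref{noghost}) holds, $\Omega_0^2>0$, and ${\cal U}_\lambda$ is positive definite for $\lambda=8,15,24,\dots$ The $x^2$ term of (\ref{LS}) at large $\lambda$ gives $c_s^2\ge0$. The determinant at $\lambda=8$ gives the last inequality in (\ref{crit}).

To obtain the bound on $c_s^2$, put $Q=\Omega_0^2+1+3c_s^2>0$. By (\ref{Om0}),
\be\label{GQ}
\Gamma(s-1)^2=(1+z)Q+z(s^2-1).
\ee
We evaluate ${\cal U}_8$ at
\be\label{test}
\psi=s^2-\tfrac58,\qquad \phi=s-\tfrac58,
\ee
for which $0<\phi<\psi$. The square bracket in (\ref{Ul}) equals $-\frac58(s-1)^2\psi$. Using $(\psi+z\phi)^2\le(1+z)(\psi^2+z\phi^2)$, $s>1$ and (\ref{GQ}), we get
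\be
0<{\cal U}_8<(5c_s^2-1)(\psi^2+z\phi^2)-\tfrac58(1+z)Q\psi .
\ee
Hence $c_s^2>1/5$. Since $\psi^2+z\phi^2<(1+z)\psi^2$, we obtain the stronger inequality
\be\label{pre}
(5c_s^2-1)\big(s^2-\tfrac58\big)>\tfrac58\,Q .
\ee

Conversely, assume (\ref{crit}). Equation (\ref{GQ}) gives $\Gamma(s-1)>z(s+1)$. In particular $\Gamma>0$, so the vector and tensor modes are stable. The same inequality and (\ref{coef}) give
\be\label{cpi}
c_\pi^2>\frac{2s+1}{3}>1 .
\ee
The coefficient $\Omega_0^2+c_s^2\lambda$ is positive for all $\lambda>0$. So ${\cal U}_\lambda$ is positive definite exactly when
\be
\Delta(\lambda)=(\Omega_0^2+c_s^2\lambda)(m_\pi^2+c_\pi^2\lambda)-\zeta^2\lambda
\ee
is positive. By (\ref{cpi}), $\Delta$ is a convex function of the real variable $\lambda$. At $\lambda=3$, the form (\ref{Ul}) is negative on the line $\psi=s\phi$ while its $x^2$ coefficient is positive, so $\Delta(3)<0$. By assumption $\Delta(8)>0$. Convexity then gives $\Delta(\lambda)>0$ for all $\lambda\ge8$, and every scalar harmonic is stable. \hfill$\square$

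\medskip
The next result shows when the conditions (\ref{crit}) can be met together.

\medskip\noindent{\bf Theorem 2.} {\it Every stable solution satisfies}
\be\label{sharp}
0<\Omega_0^2<8\Big[c_s^2(s^2-1)-\frac{s^2}{5}\Big].
\ee
{\it Conversely, fix $M_g,M_f,m>0$, a fluid state with $\bar\rho+\bar P>0$, and numbers $s>1$ and $\Omega_0^2$ obeying (\ref{sharp}). Then there are couplings $\beta_n$ that admit a stable static solution with these data. In particular, such a fluid state supports a stable static universe for some couplings if and only if $c_s^2>1/5$. For a given equation of state, the couplings that admit a stable solution form an open set.}

\medskip\noindent{\it Proof.} The upper bound in (\ref{sharp}) is a rearrangement of (\ref{pre}).

For the converse, note that (\ref{sharp}) and $s>1$ imply $c_s^2>1/5$. Take $z>0$ and define $\Gamma$ by (\ref{GQ}). Equations (\ref{param}), (\ref{static}) and (\ref{couplings}) with $\kappa=1$ then supply $\bar a$, $\bar\gamma$, $\bar c$ and the couplings. As $z\to0$,
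\be
{\cal U}_8\to(5c_s^2-1)\psi^2+\frac{Q}{(s-1)^2}\Big[(s\phi-\psi)^2-\frac58(\phi-\psi)^2\Big].
\ee
The coefficient of $\phi^2$ in this limit is positive. Its minimum over $\phi$ at $\psi=s^2-\frac58$ is attained at (\ref{test}) and equals $\psi[(5c_s^2-1)\psi-\frac58Q]$, which is positive by (\ref{pre}). So ${\cal U}_8$ is positive definite for all sufficiently small $z>0$, and Theorem 1 applies.

If $c_s^2>1/5$, the interval (\ref{sharp}) is nonempty for large $s$. Openness follows because the solution persists under small changes of the couplings (Section III) and the inequalities (\ref{crit}) are strict. \hfill$\square$

\medskip
For $P=\omega\rho$ with $\rho>0$, Theorem 2 gives the ranges in Table 1.

\begin{center}
{\small Table 1: Values of $s=\bar c/\bar\gamma$ for which some couplings give a stable static universe.}\\[1mm]
\begin{tabular}{|l|l|}
\hline
~Equation of state~ & ~Allowed range~\\ \hline
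~$\omega\le1/5$, $\omega\neq-1$ (including dust)~ & ~none\\ \hline
~$\omega>1/5$ & ~$s^2>5\omega/(5\omega-1)$~\\ \hline
~$\omega=1/3$ (radiation) & ~$s^2>5/2$\\ \hline
~$\omega=1$ (stiff matter) & ~$s^2>5/4$\\ \hline
\end{tabular}
\end{center}

The couplings are also restricted. Stability requires $\mu>0$, and by (\ref{Om0}) it requires $j>1$. Together these mean
\be\label{betacond}
\beta_1+2\beta_2\bar\gamma+\beta_3\bar\gamma^2>0,\qquad \beta_3\bar\gamma^2>\beta_1 .
\ee
The two conditions are incompatible when $\beta_2=\beta_3=0$. In particular, the minimal model $(\beta_0,\dots,\beta_4)=(3,-1,0,0,1)$ of \cite{MD} has no stable static solution for any barotropic fluid.

\section{Cosmological dynamics near a stable static universe}

\subsection{An explicit model with radiation}

Take $P=\rho/3$ and
\be
M_*^2=\frac1{27},\qquad (\beta_0,\beta_1,\beta_2,\beta_3,\beta_4)=(14,\,0,\,-3,\,7,\,-11).
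\ee
Substitution into (\ref{fried}) and (\ref{accel}) shows that
\be
\kappa=1,\qquad \bar a=\bar b=\frac1{3m},\qquad \bar c=3,\qquad \bar\rho=15\,m^2M_g^2
\ee
is a static solution. It has $s=3$, $z=\mu=1/9$ and $\Gamma=1$. In units with $\bar a=1$,
\be
\Omega_0^2=\frac45,\qquad m_\pi^2=10,\qquad c_\pi^2=\frac{301}{15},\qquad \zeta^2=\frac{1728}{25},\qquad
\Delta(\lambda)=\frac{301\lambda^2-2238\lambda+360}{45}.
\ee
Since $\Delta(8)=344/9>0$, the solution is stable. Its curvature scale $3m$ lies far below the usual strong coupling scale $(m^2M_g)^{1/3}$ when $m\ll M_g$.

The same couplings also admit an expanding phase. With $\gamma=1+\xi$ we have
\be
F=1-\xi-11\xi^2,\qquad \frac{\rho}{\bar\rho}=\varrho(\xi)\equiv1-2\xi-\frac{103}{5}\xi^2-\frac7{15}\xi^3 .
\ee
The function $\varrho$ decreases for $\xi\ge-1/25$ and vanishes at some $\xi_{\rm dS}\in(0,1/5)$, where $F>0$. This point is a de Sitter vacuum. It satisfies the Higuchi bound, which is equivalent to $G'<0$ \cite{DF,Kon}.

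If the radiation content is $\rho a^4=(1+\nu)\bar\rho$, Eq.~(\ref{red1}) becomes
\be\label{exit}
(1+\dot a^2)^2=(1+\nu)\Big[1-\frac{\xi^2(6-337\xi-1815\xi^2)}{15\varrho(\xi)}\Big].
\ee
For sufficiently small $\nu>0$ the universe oscillates about the static solution. On $0\le\xi<\xi_{\rm dS}$, the fraction in (\ref{exit}) is positive only for $\xi<0.02$. There $\varrho>0.95$ and $\xi^2(6-337\xi)\le32/337^2$, so the fraction is below $2\times10^{-5}$. At $\xi=-1/25$ it exceeds $1.6\times10^{-3}$. Hence for $10^{-4}\le\nu\le10^{-3}$ a universe at $\gamma=1$ still cannot collapse, but if it is expanding it continues to the de Sitter vacuum. The potential well of this model is thus shallow, and a small addition of radiation opens it toward expansion. This last statement concerns the background only.

\subsection{Nonlinear anisotropic perturbations}

Consider diagonal Bianchi IX solutions with a comoving fluid. For these, $u$ and $\tilde u$ depend only on time and are diagonal in a left-invariant frame of the three-sphere. Their traceless parts are $\ell=2$ tensor harmonics. Let $\Omega_\pm$ be the two frequencies of (\ref{LT}) at $\lambda=8$.

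\medskip\noindent{\bf Theorem 3.} {\it Suppose a stable solution satisfies $k_0\Omega_0+k_+\Omega_++k_-\Omega_-\ne0$ for all integers $k_0,k_\pm$ with $k_0\ne0$. Then for each integer $p\ge1$ there is a constant $C$ with the following property. For all sufficiently small $\epsilon$, a diagonal Bianchi IX solution whose initial data lie within $\epsilon$ of the static solution stays within $C\epsilon$ of it for $|t|\le\epsilon^{-p}$. At fixed $s$, $z$ and $c_s$, the hypothesis excludes at most countably many values of $\Gamma$.}

\medskip\noindent{\it Proof.} For these metrics the interaction is exactly linear in the lapses. The Hamiltonian is $N{\cal H}+\tilde N\tilde{\cal H}$ on a twelve-dimensional phase space, and the static solution is a critical point of ${\cal H}+s\tilde{\cal H}$. Solutions obey ${\cal H}=\tilde{\cal H}=0$ and the secondary constraint ${\cal S}\equiv\{\tilde{\cal H},{\cal H}\}=0$.

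Here $\delta R_{\tilde h}=-4\tilde\theta$, so by (\ref{constr}) the linear part of $\tilde{\cal H}$ is $(\mu/s)(s\theta-\tilde\theta)$. The linear part of ${\cal S}$ is the time derivative of this expression, written in terms of momenta. The kinetic energy of the traces, $-\frac13(\dot\theta^2+z\dot{\tilde\theta}^2/s^2)$, is definite. Hence $\{\tilde{\cal H},{\cal S}\}\ne0$ at the static point, and $\Sigma=\{\tilde{\cal H}={\cal S}=0\}$ is a ten-dimensional symplectic manifold nearby. With $N=1$, preservation of ${\cal S}$ fixes $\tilde N$ as a smooth function on $\Sigma$. The evolution is then the Hamiltonian flow of ${\cal H}|_\Sigma$.

At linear order the traceless parts are unconstrained and are governed by (\ref{LT}). The traces obey $\theta=3x$ and $\tilde\theta=3sx$, for which (\ref{L2}) reduces to $-3(1+z)(\dot x^2-\Omega_0^2x^2)$. The quadratic part of ${\cal H}|_\Sigma$ is therefore
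\be
-\Omega_0I_0+\Omega_+I_++\Omega_-I_- ,
\ee
where $I_0$ is the action of the isotropic oscillator and each of $I_\pm$ is a sum of two oscillator actions.

A change of $n_0$ of order $\epsilon$ moves this nondegenerate critical point by $O(\epsilon)$. The symmetry under permutations of the axes preserves the form of the quadratic part. The finitely many nonresonance conditions of order at most $p+2$ also persist. Birkhoff's procedure \cite{Arnold} therefore removes, uniformly in $n_0$, every monomial of degree at most $p+2$ that does not Poisson commute with $I_0$. In the new canonical coordinates $w$, centered at the critical point, $\dot I_0=O(|w|^{p+3})$.

The function ${\cal H}|_\Sigma+2\Omega_0I_0$ has a nondegenerate minimum at $w=0$, and initially exceeds that minimum by $O(\epsilon^2)$. As long as $|w|\le C\epsilon$ and $|t|\le\epsilon^{-p}$, it changes by only $O(\epsilon^3)$. For large enough $C$ and small $\epsilon$, the orbit therefore cannot reach $|w|=C\epsilon$ in that time.

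Finally, fix $s$, $z$ and $c_s$. The frequencies $\Omega_\pm$ are positive, distinct and analytic for $\Gamma>0$. By (\ref{Om0}), $\Omega_0$ is proportional to $\sqrt{\Gamma-\Gamma_0}$ for some $\Gamma_0>0$. A combination with $k_0\ne0$ is thus analytic for $\Gamma>\Gamma_0$ and has an unbounded derivative as $\Gamma\to\Gamma_0$. It does not vanish identically, so it has at most countably many zeros. There are countably many such combinations. \hfill$\square$

\section{Conclusions}

We have solved the linear stability problem for the Einstein static universe of massive bigravity with one barotropic fluid, which was left open in \cite{MD}. The criterion is (\ref{crit}). The vector modes require a closed universe in which the light cone of $f_{\mu\nu}$ is wider than that of $g_{\mu\nu}$. The monopole requires a large enough mass term $\Gamma$, and the scalar quadrupole then controls all the other harmonics.

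These requirements can be met together exactly when $c_s^2>1/5$, and they then hold on an open set of couplings. Ordinary radiation can therefore fill a static universe with no ghost, gradient or tachyonic instability in any harmonic. Dust cannot, for any couplings, and no fluid can do so in the minimal model.

By (\ref{cpi}), the helicity-0 graviton of a stable solution propagates faster than light in $g_{\mu\nu}$, although all modes evolve with respect to the same global time $t$. As in GR, the homogeneous mode contributes negatively to the Hamiltonian constraint, so conservation of energy does not by itself give nonlinear stability. We have proved nonlinear stability for all times in the isotropic sector, and for the long times of Theorem 3 in the diagonal Bianchi IX sector. Nonlinear stability without symmetry, quantum tunneling, and the behavior of inhomogeneous modes during an exit to expansion remain open.

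\end{document}
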